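\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\def\ve{\varepsilon}
\def\qed{{\quad\rule{1mm}{3mm}\,}}
\def\pf{\noindent {\em Proof.}\ }
\def\mb#1{{\mathbf{#1}}}
\def\vol{\operatorname{vol}}
\def\sgn{\operatorname{sgn}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\newcommand{\ds}{\displaystyle}

\begin{document}

\title{Independent sets in random Hasse diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for every fixed $d\ge2$, the Hasse diagram of $n$
independent uniform points in $[0,1]^d$ has independence number
asymptotic to $(d-1)(d-1)!\,n\log\log n/(\log n)^{d-1}$. For the
box-Delaunay graph the constant is smaller by the factor $2^{d-1}$.
Earlier work left open the order of magnitude for $d\ge3$, and the
constant in every dimension. We also find the order of the chromatic
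number of the Hasse diagram. The proofs read one coordinate as time,
and the lower bound on the independence number uses known estimates for
Pareto records.
\end{abstract}

\section{Introduction}

The degrees in the Hasse diagram of a random sample are counts of
maxima, and have long been well understood. Much less is known about
global parameters of the diagram, because its edges depend on each
other on all scales. In this paper we determine the first-order
asymptotics of one such parameter, the independence number, in all
dimensions. The main task is to estimate the probability that a given
set of points spans no edge, with the correct constant in the exponent.

\paragraph{Dominance and Hasse diagrams.}
Fix $d\ge2$, and let $\mb{p}_1,\dots,\mb{p}_n$ be independent and
uniform in $[0,1]^d$. We ignore ties between coordinates, which have
probability zero. Write $\mb{p}\prec\mb{q}$ if $\mb{p}$ is smaller than
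$\mb{q}$ in every coordinate. The \emph{Hasse diagram} joins two sample
points $\mb{p}\prec\mb{q}$ when no sample point $\mb{x}$ satisfies
$\mb{p}\prec\mb{x}\prec\mb{q}$. We write $\alpha$ for the independence
number of a graph and $\chi$ for its chromatic number. Logarithms are
natural, and \emph{whp} means with probability tending to one as
$n\to\infty$.

\paragraph{Box-Delaunay graphs.}
The \emph{box-Delaunay graph} joins two sample points, comparable or
not, when the axis-parallel box that they span contains no other sample
point. We treat both graphs at once. Put $r:=d-1$ and write
$\mb{p}_u=(\mb{z}_u,t_u)$, where $\mb{z}_u\in[0,1]^r$ is the
\emph{projection} and $t_u$ is the \emph{time}. Fix a nonempty set
$\Sigma\subset\{-1,1\}^r$, and let $\sigma:=|\Sigma|$. The graph $G_n$
joins $u$ and $v$, where $t_u<t_v$, if
$\sgn(\mb{z}_v-\mb{z}_u)\in\Sigma$ and the box spanned by $\mb{p}_u$
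and $\mb{p}_v$ contains no other sample point. We then call $u$ an
\emph{earlier neighbor} of $v$. The Hasse diagram corresponds to
$\Sigma=\{\mb{1}\}$, where $\mb{1}=(1,\dots,1)$, and the box-Delaunay
graph to $\Sigma=\{-1,1\}^r$. Throughout,
\[
    \Delta:=\frac{\sigma(\log n)^r}{r!}.
\]

\paragraph{Edges as Pareto records.}
A term of a sequence of points is a \emph{Pareto record} if no previous
term dominates it. The study of multivariate records by Hwang and Tsai
\cite{HT10} rests on the fact, found also in Gnedin \cite{Gnedin07},
that a coordinate can be traded for the index: the maxima of a sample
in dimension $d$ are the Pareto records of a sequence in dimension
$d-1$. Let $X_n$ and $M_n$ be the numbers of Pareto records and of
maxima among $n$ independent uniform points in $[0,1]^r$. Then
\begin{equation}\label{records}
    \EE[X_n]=\sum_{1\le m\le n}\frac{\EE[M_m]}{m}
    \sim\frac{(\log n)^r}{r!},\qquad
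    \mathbb{V}[X_n]=O\bigl((\log n)^r\bigr);
\end{equation}
see \cite{HT10}, and \cite{BCHL98,BDHT05} for the variance.

Now look backwards in time from a vertex $v$, within one orthant
allowed by $\Sigma$. After a reflection of the coordinates, the earlier
neighbors of $v$ in this orthant are the Pareto records of the sequence
of projections that we meet. So $v$ typically has about $\Delta$
earlier neighbors. The sum in
(\ref{records}) splits the edges according to their scale in time. Our
upper bound on $\alpha$ has a similar form: we
show that widely separated scales act as independent constraints on an
independent set. By the count of earlier neighbors, a
procedure that colors the vertices in order of time only has to avoid
about $\Delta$ neighbors at each step, rather than $2\Delta$. This
gives the matching lower bound.

\paragraph{Some known results and comparisons.}
Antichains are independent sets, but have only $O(n^{1-1/d})$ points
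whp \cite{Brightwell92}; see \cite{EP26} for the shape of a random
antichain. Independent sets can be much larger. Indeed, Even et al.\
\cite{ELRS03} and Matou\v{s}ek and P\v{r}\'iv\v{e}tiv\'y \cite{MP06}
asked whether box-Delaunay graphs and Hasse diagrams of point sets in
the plane always have independent sets of linear size. Chen, Pach,
Szegedy and Tardos \cite{CPST09} answered negatively: for random points
in the plane, $\alpha=O(n(\log\log n)^2/\log n)$ whp.

The closest earlier work, and the best result known to us, is due to
Jin, Kwan and Lichev \cite{JKL25}. For both graphs they proved that whp
\[
    \alpha=\frac{n}{(\log n)^{d-1+o(1)}},\qquad
    \chi=(\log n)^{d-1+o(1)}.
\]
For $d=2$ they showed that $n/\alpha$ and $\chi$ have order
$\log n/\log\log n$. This leaves open the order of magnitude for
$d\ge3$, and the leading constant of $\alpha$ for every $d$.

Two of our tools are borrowed. The union bound over candidate sets,
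with one coordinate exposed digit by digit, comes from \cite{CPST09}.
The coloring procedure of Section~\ref{sec-col} uses martingale weights
in the manner of Johansson \cite{Johansson96}. It is a variant of the
process by which Martinsson \cite{Martinsson25} showed that
triangle-free $D$-degenerate graphs have fractional chromatic number at
most $(4+o(1))D/\log D$.

\paragraph{A summary of results.}
We prove that $\alpha(G_n)\sim n\log\Delta/\Delta$, and that
$(1+o(1))\Delta/\log\Delta$ colors suffice for all but $o(n)$ vertices.
With
\[
    \Lambda_n:=\frac{(\log n)^{d-1}}{(d-1)(d-1)!\,\log\log n},
\]
our results read as follows. All entries hold whp.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||c|c|}\hline
& Hasse diagram & Box-Delaunay graph\\ \hline\hline
Independence number & $\sim n/\Lambda_n$ & $\sim n/(2^{d-1}\Lambda_n)$\\ \hline
Colors for all but $o(n)$ vertices & $\sim\Lambda_n$ & $\sim2^{d-1}\Lambda_n$\\ \hline
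Chromatic number & $\Theta(\Lambda_n)$ & $\ge(1-o(1))2^{d-1}\Lambda_n$\\ \hline
\end{tabular}
\end{center}
In the plane, the two independence numbers are asymptotic to
$n\log\log n/\log n$ and to half of this. In every dimension, $\alpha$
is asymptotically the same as in a binomial random graph with mean
degree $2\Delta$ \cite{Frieze90}. For the Hasse diagram it is twice the
lower bound that Shearer's theorem \cite{Shearer83} gives for
triangle-free graphs. We do not determine the leading constant of
$\chi$.

\paragraph{Organization of the paper.}
Section~\ref{sec-ind} states the main theorem and proves the upper
bound. The lower bound follows from the coloring constructed in
Section~\ref{sec-col}. Section~\ref{sec-chi} deals with the chromatic
number.

\section{Asymptotics of the independence number}\label{sec-ind}

From now on, $n$ is large, implied constants may depend on $d$ and on a
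fixed $\ve$, and
\[
    \ell:=\log n,\qquad b:=\lfloor\log\ell\rfloor .
\]

\begin{thm}\label{thm-alpha}
For every $d\ge2$ and every nonempty $\Sigma$,
\[
    \alpha(G_n)\sim\frac{n\log\Delta}{\Delta}
    \sim\frac{(d-1)(d-1)!}{\sigma}\cdot
    \frac{n\log\log n}{(\log n)^{d-1}}
\]
in probability. The same estimate holds for $\EE[\alpha(G_n)]$.
\end{thm}

The lower bound is a consequence of Theorem~\ref{thm-col} below. For
the upper bound, fix $\ve>0$ and put
$k:=\lceil(1+\ve)n\log\Delta/\Delta\rceil$. We construct an event
$\mathcal{G}$ of probability $1-O(1/n)$ such that, for every set $S$ of
$k$ indices,
\begin{equation}\label{main}
    \PP(\mathcal{G}\text{ holds and $S$ is independent})
    \le\exp\left(-(1-o(1))\frac{\Delta k^2}{n}\right).
\end{equation}
We have $\binom nk\le(en/k)^k\le\Delta^k$ and
$\Delta k/n\ge(1+\ve)\log\Delta$. So (\ref{main}) and a union bound give
$\PP(\alpha(G_n)\ge k)=O(1/n)$, and hence also
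$\EE[\alpha(G_n)]\le k+O(1)$.

We use Suen's inequality in the form given by Janson
\cite[Theorem~2]{Janson98}. Let $(I_e)$ be a finite family of
indicators with a dependency graph $\sim$; that is, two disjoint
subfamilies with no edge between them are independent. Then
\begin{equation}\label{suen}
    \PP\Bigl(\sum_eI_e=0\Bigr)\le\exp\bigl(-\mu+\Gamma \mathrm{e}^{2\delta}\bigr),
\end{equation}
where $\mu=\sum_e\EE[I_e]$, $\Gamma=\sum_{\{e,e'\}:\,e\sim e'}\EE[I_eI_{e'}]$
and $\delta=\max_e\sum_{e'\sim e}\EE[I_{e'}]$.

\paragraph{Levels, shapes and cells.}
Let
\[
    N:=\lfloor\ell/\log b\rfloor,\qquad
    \beta:=\lfloor\ell^{1/2}\rfloor,\qquad
    \gamma:=\lfloor\ell^{1/4}\rfloor,\qquad B:=b^\beta .
\]
Projections are written in base $b$ and times in base $B$. A
\emph{level} is an integer $i$ with $0\le i\le N/\beta$. A \emph{shape}
is a vector $\mb{j}\in\mathbb{Z}_{\ge0}^r$, and $|\mb{j}|$ is the sum of
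its entries. An \emph{$(i,\mb{j})$-cell} is a product of half-open
$b$-adic intervals of lengths $b^{-j_1},\dots,b^{-j_r}$ and a half-open
$B$-adic time interval of length $B^{-i}$. At level $i$ we use the
shapes in
\[
    J_i:=\{\mb{j}:\gamma\le N-|\mb{j}|-i\beta\le\beta-\gamma\}.
\]
There are at most $(N+1)^{r-1}$ shapes with a given value of
$|\mb{j}|\le N$. The sets $J_i$ are disjoint, and they miss only
$O(\gamma N/\beta)=o(N)$ such values. Therefore
\begin{equation}\label{shapes}
    |J_i|\le\beta(N+1)^{r-1},\qquad
    \sum_i|J_i|=(1-o(1))\frac{N^r}{r!}.
\end{equation}

Let $C$ be an $(i,\mb{j})$-cell with $\mb{j}\in J_i$. Its
\emph{children} are the $b^r$ cells of type $(i,\mb{j}+\mb{1})$ inside
it, indexed by $\mb{a}\in\{0,\dots,b-1\}^r$. The smallest box $T$
containing two children $\mb{a},\mb{a}'$, possibly equal, is called a
\emph{test box of level $i$}. In particular $C$ and its children are
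test boxes. Writing $m_T:=n\vol(T)$, we have
\begin{equation}\label{hull}
    m_T=b^{-r}m_C\prod_{1\le\nu\le r}(|a_\nu-a'_\nu|+1),\qquad
    b^{\gamma-r}\le m_T\le Bb^{1-\gamma}.
\end{equation}
The lower bound here exceeds every fixed power of $\ell$. There are at
most $n$ cells of each type $(i,\mb{j})$ in use, so there are at most
$n^2$ test boxes in all.

\paragraph{The typical sample.}
Cut a test box $T$ of level $i$ into $B$ equal layers
$T_0,\dots,T_{B-1}$ according to the $(i+1)$st digit of the time. For a
point set $Y$, let $\mathcal{V}(T,Y)$ be the set of pairs $(s,s')$ such
that
\[
    0\le s<s'<B,\qquad s'-s\le bB/m_T,\qquad
    Y\cap(T_s\cup\dots\cup T_{s'})=\emptyset .
\]
Removing points from $Y$ can only enlarge this set.

\begin{lem}\label{lem-typ}
There is a sequence $\ve_n\to0$ such that, with probability $1-O(1/n)$,
the sample $P=\{\mb{p}_1,\dots,\mb{p}_n\}$ satisfies
\begin{equation}\label{typ}
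    |P\cap T|\le2m_T\qquad\text{and}\qquad
    |\mathcal{V}(T,P)|\ge(1-\ve_n)B^2/m_T
\end{equation}
for all test boxes $T$.
\end{lem}
\pf Fix $T$, and put $m:=m_T$ and $g_0:=\lfloor bB/m\rfloor$. By
Chernoff's bound, $M:=|P\cap T|$ is at most $(1+1/b)m$, except with
probability $e^{-m/(3b^2)}$. Condition on such a value of $M$. The
layers of the $M$ points are then independent and uniform, so the
conditional mean of $|\mathcal{V}(T,P)|$ is
\[
    \sum_{1\le g\le g_0}(B-g)\left(1-\frac{g+1}B\right)^M
    \ge B\left(1-\frac bm\right)\sum_{1\le g\le g_0}e^{-m'(g+1)/B},
    \qquad m':=\frac{(1+1/b)m}{1-2b/m}.
\]
Here we used $(g+1)/B\le2b/m$ and $1-x\ge e^{-x/(1-x)}$. By
(\ref{hull}), we have $m'\sim m$, $m/B\to0$ and $g_0m/B\to\infty$,
uniformly in $T$. The right-hand side is thus $(1-o(1))B^2/m$.

Moving one point changes $|\mathcal{V}(T,P)|$ by at most
$(g_0+1)^2\le4b^2B^2/m^2$. By the bounded differences inequality
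\cite{McDiarmid89}, it falls more than $B^2/(bm)$ below its conditional
mean with probability at most $e^{-m/(16b^6)}$. A union bound over the
test boxes, using (\ref{hull}), completes the proof. \qed

\medskip
Let $\mathcal{G}$ be the event in Lemma~\ref{lem-typ}. Fix a set $S$ of
$k$ indices. Call the corresponding points \emph{red} and the others
\emph{blue}, and let $Y$ be the set of blue points. On $\mathcal{G}$,
the set $Y$ satisfies the second inequality in (\ref{typ}) for all $T$.
We condition on any $Y$ with this property. The red points are still
independent and uniform.

We first reveal the red projections, and then the red times, one digit
per level. Let $\mathcal{F}_i$ be generated by the red projections, the
first $i$ digits of the red times, and the auxiliary coins of the
levels below $i$, which are introduced shortly. Let $E_i$ be the event
that every test box $T$ of level $i$ has at most $2m_T$ red points. Then
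$E_i\in\mathcal{F}_i$, and $\mathcal{G}$ implies $E_i$.

\paragraph{Balanced cells.}
Fix a level $i$, and assume that $E_i$ holds. Let $R_C$ be the number of
red points in a cell $C$. Call $C$ \emph{balanced} if each of its
children has at least $(1-1/b)b^{-r}R_C$ red points. For
$\mb{j}\in J_i$, let $U_{\mb{j}}$ be the number of red points in
unbalanced $(i,\mb{j})$-cells. The red points need not be evenly spread,
but an entropy argument shows that they are locally balanced for most
shapes.

\begin{lem}\label{lem-bal}
On $E_i$, we have $\sum_{\mb{j}\in J_i}U_{\mb{j}}\le k\Xi$, where
$\Xi:=rb^{2r+2}(N+1)^{r-1}\log\Delta$.
\end{lem}
\pf For $\mb{j}\in J_i\cup(J_i+\mb{1})$, consider the relative entropy
\[
    H(\mb{j}):=\sum_C\frac{R_C}k\log\frac{R_C}{k\vol(C)},
\]
the sum being over all $(i,\mb{j})$-cells. It is nonnegative, and on
$E_i$ it is at most $\log(2n/k)\le\log\Delta$.

By the chain rule, $H(\mb{j}+\mb{1})-H(\mb{j})=\sum_C(R_C/k)K_C$. Here
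$K_C\ge0$ is the relative entropy, with respect to the uniform law, of
the distribution of the red points of $C$ among its children. If $C$ is
unbalanced, these two laws are at total variation distance at least
$b^{-r-1}$, and Pinsker's inequality gives $K_C\ge b^{-2r-2}$. Hence
\[
    U_{\mb{j}}\le kb^{2r+2}\bigl(H(\mb{j}+\mb{1})-H(\mb{j})\bigr).
\]
Split $J_i$ into maximal progressions with difference $\mb{1}$. The last
term of a progression has one of the $r$ largest values of $|\mb{j}|$
allowed in $J_i$, so there are at most $r(N+1)^{r-1}$ progressions.
Along each of them the increments of $H$ telescope to at most
$\log\Delta$. \qed

\paragraph{Conflicts.}
An ordered pair $(u,v)$ of red points is a \emph{candidate} at level $i$
if both points lie in one balanced $(i,\mb{j})$-cell $C$ with
$\mb{j}\in J_i$, and their children $\mb{a}$ and $\mb{a}'$ differ in
every coordinate and satisfy $\sgn(\mb{a}'-\mb{a})\in\Sigma$. The pair
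determines $\mb{j}$, since $j_\nu$ is the number of leading digits shared
by the $\nu$th coordinates of the two points. Let $T$ be the test box
spanned by the two children. All of this is
$\mathcal{F}_i$-measurable.

For each candidate, toss an independent coin with success probability
\[
    \theta_C:=\min\left(1,\frac{2\bar R_C}{R_C}\right),\qquad
    \text{where}\quad\bar R_C:=k\vol(C)=\frac kn\,m_C .
\]
The coins thin out the candidates in crowded cells. Let $s_u$ be the
$(i+1)$st digit of $t_u$. The candidate $(u,v)$ is a \emph{conflict} if
its coin succeeds and $(s_u,s_v)\in\mathcal{V}(T,Y)$. Let
$A_i\in\mathcal{F}_{i+1}$ be the event that there is no conflict at
level $i$.

If $(u,v)$ is a conflict, then $t_u<t_v$,
$\sgn(\mb{z}_v-\mb{z}_u)\in\Sigma$, and the box spanned by the two
points has no blue point. Among the red points of this box other than
$u$, let $v'$ be the one with the smallest time; possibly $v'=v$. Then
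$uv'$ is an edge of $G_n$. So if $S$ is independent, all the events
$A_i$ occur.

\paragraph{The cost of one level.}
We now bound $\PP(A_i\mid\mathcal{F}_i)$ on $E_i$. All error terms are
uniform in $i$, in $Y$ and in the history. Let $I_{uv}$ be the indicator
that the candidate $(u,v)$ is a conflict. Given $\mathcal{F}_i$, the
digits $s_u$ are independent and uniform. Joining two candidates when
they share a point therefore gives a dependency graph.

We start with the mean $\mu$. By the choice of $Y$,
\[
    \EE[I_{uv}\mid\mathcal{F}_i]\ge(1-\ve_n)\frac{\theta_C}{m_T}.
\]
The factor $1/m_T$ plays the role of the factor $1/m$ in
(\ref{records}). A cell has $\sigma\prod_\nu(b-g_\nu)$ ordered pairs of
children with signs in $\Sigma$ and $|a'_\nu-a_\nu|=g_\nu\ge1$ for all
$\nu$. By (\ref{hull}), the candidates of a balanced cell $C$ thus
contribute at least
\[
    (1-\ve_n)\,\theta_C\left(\frac{(1-1/b)R_C}{b^r}\right)^2
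    \frac{\sigma b^r}{m_C}
    \left(\sum_{1\le g<b}\frac{b-g}{g+1}\right)^r
    =(1-o(1))\,\sigma(\log b)^r\,\frac{\theta_CR_C^2}{m_C}.
\]
Next,
\[
    \theta_CR_C^2=R_C\min(R_C,2\bar R_C)\ge2\bar R_CR_C-\bar R_C^2 .
\]
For fixed $\mb{j}$, the numbers $\bar R_C$ sum to $k$ over all
$(i,\mb{j})$-cells, and $\bar R_C/m_C=k/n$. It follows that
\[
    \sum_{C\text{ balanced}}\frac{\theta_CR_C^2}{m_C}
    \ge\frac kn\bigl(2(k-U_{\mb{j}})-k\bigr)
    =\frac kn(k-2U_{\mb{j}}).
\]
Summing over $\mb{j}\in J_i$ and using Lemma~\ref{lem-bal}, we obtain
\begin{equation}\label{mean}
    \mu\ge(1-o(1))\,\sigma(\log b)^r\,\frac{k^2}n\,(|J_i|-2\Xi).
\end{equation}

We turn to the dependence. A conflict requires
$0<s_v-s_u\le bB/m_T$. Even when one of the two digits is given, its
conditional probability is therefore at most
\[
    q_{uv}:=\theta_Cb^{r+1}/m_C .
\]
For each shape, a red point lies in one cell $C$ and belongs to at most
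$2R_C$ of its candidates. Also $\theta_CR_C\le2(k/n)m_C$. So the sum of
the numbers $q_{uv}$ over all candidates containing a given point is at
most
\[
    \delta_0:=4b^{r+1}\,\frac kn\,\beta(N+1)^{r-1}
    =O\bigl(b^{r+2}\ell^{-1/2}\bigr)=o(1),
\]
by (\ref{shapes}) and $k/n=O(b\ell^{-r})$.

If two candidates $e,e'$ share exactly one point, their indicators are
independent given the digit of that point, so that
$\EE[I_eI_{e'}\mid\mathcal{F}_i]\le q_{e'}\,\EE[I_e\mid\mathcal{F}_i]$.
If they share both points, then $I_eI_{e'}=0$. In (\ref{suen}) we thus
have $\delta\le2\delta_0$ and $\Gamma\le2\delta_0\mu$. Together with
(\ref{mean}), this shows that on $E_i$
\begin{equation}\label{level}
    \PP(A_i\mid\mathcal{F}_i)\le
    \exp\left(-(1-o(1))\,\sigma(\log b)^r\,\frac{k^2}n\,
    (|J_i|-2\Xi)\right),
\end{equation}
where the right-hand side is deterministic.

\paragraph{Combining the levels.}
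By successive conditioning, the probability of
$\bigcap_i(E_i\cap A_i)$ given $Y$ is at most the product of the bounds
(\ref{level}). Now
\[
    (N/\beta+1)\,\Xi=O\bigl(N^rb^{2r+3}/\beta\bigr)=o(N^r),
    \qquad N\log b\sim\ell .
\]
By (\ref{shapes}), the product is
$\exp(-(1-o(1))\sigma\ell^rk^2/(r!\,n))$. This proves (\ref{main}), and
with it the upper bound in Theorem~\ref{thm-alpha}. \qed

\section{Colorings along the last coordinate}\label{sec-col}

\begin{thm}\label{thm-col}
For every $\ve>0$, whp $G_n$ has an induced subgraph with at least
$(1-\ve)n$ vertices and chromatic number at most
$(1+\ve)\Delta/\log\Delta$.
\end{thm}

The largest color class has at least
$\frac{1-\ve}{1+\ve}\,n\log\Delta/\Delta$ vertices, which is the lower
bound in Theorem~\ref{thm-alpha}. Conversely, the upper bound in
Theorem~\ref{thm-alpha} shows that the constant $1$ in the number of
colors cannot be lowered.

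\subsection{Ordered graphs with small codegrees}

\begin{prop}\label{prop-col}
Let $0<\ve<1/6$, and let $D$ be sufficiently large in terms of $\ve$.
Suppose that the vertices of a finite graph are ordered so that each has
at most $D$ earlier neighbors. Suppose also that any two vertices have
at most $\kappa\le D^{\ve/4}$ common neighbors. Then at least a fraction
$1-4\ve$ of the vertices can be properly colored with at most
$(1+3\ve)D/\log D$ colors.
\end{prop}
\pf Put
\[
    p:=(1-2\ve)\frac{\log D}D,\qquad\eta:=D^{-\ve/2},\qquad
    q:=\left\lfloor\frac{1-\ve}p\right\rfloor\le(1+3\ve)\frac D{\log D}.
\]
We treat the vertices in order. A vertex $u$ receives the color
$c\in\{1,\dots,q\}$ with a probability $\pi(u,c)\le\eta$ that depends on
the past, and otherwise stays uncolored. Let $\xi(u,c)$ indicate that
$u$ receives $c$. With $N^-(v)$ the set of earlier neighbors of $v$,
define recursively
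\begin{gather*}
    f(u,c):=\frac{1-\xi(u,c)}{1-\pi(u,c)},\qquad
    w(v,c):=p\prod_{u\in N^-(v)}f(u,c),\qquad
    \hat w(v,c):=\min(w(v,c),\eta),\\
    Z(v):=\sum_c\hat w(v,c),\qquad
    \pi(v,c):=\hat w(v,c)\,1_{\{Z(v)\le1\}}.
\end{gather*}
If an earlier neighbor of $v$ has color $c$, then $w(v,c)=0$. The
partial coloring is therefore proper.

\emph{Moments of the weights.}
Given the past before $u$, the mean of $f(u,c)^h$ is
$(1-\pi(u,c))^{1-h}$ for integers $h\ge1$. In particular
$\EE[w(v,c)]=p$. For distinct vertices $v_1,\dots,v_j$, let $h_u$ be the
number of them that have $u$ as an earlier neighbor. Then
$\sum_u\max(h_u-1,0)\le\sum_u\binom{h_u}2\le\kappa\binom j2$, and
successive conditioning gives
\begin{equation}\label{mom1}
    \EE\bigl[w(v_1,c)\cdots w(v_j,c)\bigr]
    \le p^j(1-\eta)^{-\kappa\binom j2}.
\end{equation}
For distinct colors $c_1,\dots,c_j$, the conditional mean of
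$\prod_if(u,c_i)$ is
$(1-\sum_i\pi(u,c_i))/\prod_i(1-\pi(u,c_i))\le1$. Hence
\begin{equation}\label{mom2}
    \EE\bigl[w(v,c_1)\cdots w(v,c_j)\bigr]\le p^j .
\end{equation}
We combine these with an elementary inequality: for finitely many
numbers $x_a\in[0,\eta]$,
\begin{equation}\label{power}
    \Bigl(\sum_ax_a\Bigr)^m\le\sum_{0\le j\le m}\binom mj(m\eta)^{m-j}
    \sum_{a_1,\dots,a_j\text{ distinct}}x_{a_1}\cdots x_{a_j}.
\end{equation}
To see this, expand the power and mark the $j$ positions where an index
occurs for the first time. Each other position has at most $m$ possible
indices and contributes a factor at most $\eta$. Fix $m=m(\ve)$ such
that $(1-\ve)^m<\ve/2$.

\emph{The loss from the cap $\eta$.}
Let $L:=\sum_{u\in N^-(v)}\pi(u,c)$. Then $w(v,c)\le pe^{L/(1-\eta)}$. So
$w(v,c)>\eta$ implies
\[
    L>(1-\eta)\log(\eta/p)\ge(1-\ve)\log D
\]
for large $D$. By (\ref{power}), the bound $\pi(u,c)\le w(u,c)$ and
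(\ref{mom1}),
\[
    \EE\bigl[w(v,c)1_{\{w(v,c)>\eta\}}\bigr]
    \le\frac{\EE[w(v,c)L^m]}{((1-\ve)\log D)^m}
    \le p\,(1-\eta)^{-\kappa\binom{m+1}2}
    \left(\frac{pD+m\eta}{(1-\ve)\log D}\right)^m .
\]
This is at most $\ve p$ for large $D$, because $\kappa\eta\to0$ and
$(1-2\ve)/(1-\ve)\le1-\ve$. Thus $\EE[Z(v)]\ge(1-\ve)qp$.

\emph{The loss from the condition $Z(v)\le1$.}
By (\ref{power}) and (\ref{mom2}), for large $D$,
\[
    \EE\bigl[Z(v)1_{\{Z(v)>1\}}\bigr]\le\EE[Z(v)^m]
    \le(qp+m\eta)^m\le\ve .
\]
The probability that $v$ is colored is therefore
\[
    \EE\bigl[Z(v)1_{\{Z(v)\le1\}}\bigr]
    \ge(1-\ve)(1-\ve-p)-\ve\ge1-4\ve .
\]
Some outcome colors at least this fraction of the vertices. \qed

\subsection{Degrees and codegrees in the random graph}

\begin{lem}\label{lem-reg}
For every $\ve>0$, whp we can delete at most $\ve n$ vertices from $G_n$
so that each remaining vertex has at most $(1+\ve)\Delta$ earlier
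neighbors, and any two remaining vertices have at most $\kappa:=b^{d+3}$
common neighbors.
\end{lem}
\pf Let $\rho(\mb{x},\mb{y}):=\prod_{\nu\le d}|x_\nu-y_\nu|$ be the
volume of the box spanned by $\mb{x}$ and $\mb{y}$. The distribution of
a product of $d$ independent uniform variables gives, uniformly in
$\mb{x}$,
\begin{equation}\label{cross}
    \vol\{\mb{y}\in[0,1]^d:\rho(\mb{x},\mb{y})\le s\}
    =O\bigl(s\log^r(e/s)\bigr)\qquad(0<s\le1).
\end{equation}
Put $V:=b^2/n$ and $V_0:=1/(n\ell^d)$. We delete a sample point $\mb{x}$
if one of the following holds.
\begin{itemize}
\item[(a)] It has more than $(1+\ve)\Delta$ earlier neighbors.
\item[(b)] It has a neighbor $\mb{y}$ with $\rho(\mb{x},\mb{y})>V$.
\item[(c)] Another sample point $\mb{y}$ satisfies
$\rho(\mb{x},\mb{y})<V_0$.
\item[(d)] For some sample point $\mb{y}$ with
$\rho(\mb{x},\mb{y})\ge V_0$, more than $\kappa$ other sample points lie
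in
\[
    Q(\mb{x},\mb{y}):=\{\mb{u}\in[0,1]^d:\rho(\mb{x},\mb{u})\le V,\
    \rho(\mb{y},\mb{u})\le V\}.
\]
\end{itemize}
The remaining vertices have the required properties. By Markov's
inequality, it suffices to show that each of the four events has
probability $o(1)$ for a given vertex.

(a) Fix one of the $\sigma$ orthants at $\mb{x}$ that can contain
earlier neighbors, and condition on $\mb{x}$ and on the number $M<n$ of
points in this orthant. Listed backwards in time, their projections are
independent and uniform in a box. As explained in the introduction, the
number of neighbors among them is distributed as $X_M$. This is
stochastically at most $X_n$, since the count of records never
decreases. By (\ref{records}) and Chebyshev's inequality, it exceeds
$(1+\ve)\ell^r/r!$ with probability $O(\ell^{-r})$.

(b) By (\ref{cross}), for an integer $1\le s<n$ the expected number of
neighbors with $s<n\rho(\mb{x},\mb{y})\le s+1$ is
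$O(s\ell^r(1-s/n)^{n-2})=O(s\ell^re^{-s/2})$. The sum over $s\ge b^2$ is
$o(1)$.

(c) By (\ref{cross}), the probability is $O(nV_0\ell^r)=O(1/\ell)$.

(d) We first bound the volume of $Q(\mb{x},\mb{y})$ when
$\rho(\mb{x},\mb{y})\ge V_0$. Put $h_\nu:=|x_\nu-y_\nu|/2$ and
$a_\nu:=\min(|u_\nu-x_\nu|,|u_\nu-y_\nu|)$. The larger of these two
distances is at least $\max(a_\nu,h_\nu)$, so every
$\mb{u}\in Q(\mb{x},\mb{y})$ satisfies
\[
    \prod_{\nu\le d}a_\nu\max(a_\nu,h_\nu)\le V^2 .
\]
The map $u_\nu\mapsto a_\nu$ is at most four-to-one and has slopes
$\pm1$. Markov's inequality with the exponent $\lambda:=(1+1/b)/2$ gives
\begin{align*}
    \vol Q(\mb{x},\mb{y})
    &\le4^dV^{2\lambda}\prod_{\nu\le d}\int_0^\infty
    \bigl(a\max(a,h_\nu)\bigr)^{-\lambda}\,\mathrm{d}a\\
    &=4^dV^{1+1/b}\left(\frac1{1-\lambda}+b\right)^d
    \prod_{\nu\le d}h_\nu^{-1/b}
    =O\bigl(Vb^d(V/V_0)^{1/b}\bigr)=O\bigl(b^{d+2}/n\bigr),
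\end{align*}
because $(b^2\ell^d)^{1/b}=O(1)$.

If (d) holds, there are sample points $\mb{u},\mb{y}$ with
$\rho(\mb{x},\mb{u})\le V$, $\rho(\mb{u},\mb{y})\le V$ and
$\rho(\mb{x},\mb{y})\ge V_0$, and $\kappa$ further points in
$Q(\mb{x},\mb{y})$. By (\ref{cross}), the expected number of such pairs
$(\mb{u},\mb{y})$ is $O(b^4\ell^{2r})$. Given the three points, the
further points exist with probability at most
$(en\vol Q(\mb{x},\mb{y})/\kappa)^\kappa\le e^{-\kappa}$. Finally,
$b^4\ell^{2r}e^{-\kappa}=o(1)$. \qed

\medskip
\noindent{\em Proof of Theorem~\ref{thm-col}.}
Let $\ve<1/6$. Order the vertices that remain in Lemma~\ref{lem-reg} by
time, and apply Proposition~\ref{prop-col} with $D=(1+\ve)\Delta$. This
is allowed because $b^{d+3}=\Delta^{o(1)}$. We color at least
$(1-5\ve)n$ vertices with at most $(1+3\ve)(1+\ve)\Delta/\log\Delta$
colors. Since $\ve$ is arbitrary, Theorem~\ref{thm-col} follows, and the
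proof of Theorem~\ref{thm-alpha} is complete. \qed

\section{The chromatic number}\label{sec-chi}

\begin{thm}\label{thm-chi}
For every $d\ge2$ and every nonempty $\Sigma$, whp
$\chi(G_n)\ge(1-o(1))\Delta/\log\Delta$. For the Hasse diagram, whp
\[
    \chi(G_n)=\Theta\left(\frac{(\log n)^{d-1}}{\log\log n}\right).
\]
\end{thm}
\pf The lower bound follows from $\chi\ge n/\alpha$ and
Theorem~\ref{thm-alpha}. This is the new half of the theorem. The upper
bound follows a standard route, compare \cite{JKL25}, and is included
for completeness.

A Hasse diagram is triangle-free. By Molloy's form \cite{Molloy19} of
Johansson's theorem, a triangle-free graph with maximum degree at most
$D$ has chromatic number at most $(1+o(1))D/\log D$ as $D\to\infty$. It
thus suffices to show that whp all degrees are $O(\ell^r)$.

Whp no two sample points are within $n^{-3}$ of each other in any
coordinate. Fix a vertex $v$ and an orthant at $\mb{p}_v$, and condition
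on $\mb{p}_v$ and on the number of points in this orthant. List these
points by increasing distance from $t_v$ in time. Their projections are
independent and uniform in a box, and we extend them to an infinite
sequence of the same kind. For a shape $\mb{j}$, let $C_{\mb{j}}$ be the
part of this box where the distance from $\mb{z}_v$ in the $\nu$th
coordinate lies in $(2^{-j_\nu-1},2^{-j_\nu}]$ for every $\nu$. We need
only consider $\mb{j}\in\{0,\dots,J\}^r$, where
$J:=\lceil3\log_2n\rceil$, and only those $C_{\mb{j}}$ that have
positive volume. For these,
$\vol(C_{\mb{j}+\mb{1}})\ge2^{-r}\vol(C_{\mb{j}})$.

A neighbor of $v$ with projection in $C_{\mb{j}}$ must be listed before
the first term in $C_{\mb{j}+\mb{1}}$. The number of terms in
$C_{\mb{j}}$ that are so listed is geometric with mean at most $2^r$.
For a fixed parity of $j_1$, the sets
$C_{\mb{j}}\cup C_{\mb{j}+\mb{1}}$ are disjoint, so these geometric
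variables are independent. By Chernoff's bound, for a large constant
$K$ their sum exceeds $K(J+1)^r$ with probability at most
$e^{-(J+1)^r}\le n^{-3}$. A union bound over the vertices, the orthants
and the two parities completes the proof. \qed

\paragraph{Remark.}
Theorem~\ref{thm-col} suggests that $\chi(G_n)\sim\Delta/\log\Delta$.
We have not proved this: our argument bounds the number of uncolored
vertices, but not the chromatic number of the graph that they induce.

\end{document}
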